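\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}_2}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}_2}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Inverse Period Formula for\\
K3 Surfaces Polarized by $H\oplus E_8\oplus E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran expressed the coefficients of a four-parameter family of K3 surfaces in terms of Siegel modular forms. We give a short proof of their formula. Modular forms pull back to polynomials in the coefficients, and this gives the formula up to four constants. The constants follow from a double root of a sextic and the first Fourier coefficients. The proof uses no Kummer surfaces, theta identities or Borcherds products, and neither the Torelli theorem nor Igusa's structure theorem. The even-weight case of Igusa's theorem is a corollary.
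\end{abstract}

\section{Introduction}
Let $H$ be the hyperbolic plane and let $E_8$, $E_7$ be the negative definite root lattices. On a complex K3 surface polarized by
$$N=H\oplus E_8\oplus E_7,$$
the orthogonal complement of $N$ in cohomology is $T=H\oplus H\oplus(-2)$. The Hodge structure on $T$ defines a point of the Siegel threefold $\Ff={\rm Sp}_4(\Z)\backslash\HH$. One would like to recover an equation of the surface from this point.

For an elliptic curve $y^2=4x^3-g_2x-g_3$ the answer is classical: up to scaling, $g_2$ and $g_3$ are Eisenstein series evaluated at the period. In the K3 counterpart, the cubic is replaced by the quartic
\begin{equation}\label{quartic}
y^2sw-4x^3s+3\alpha xsw^2+\beta sw^3+\gamma xs^2w-\tfrac12(\delta s^2w^2+w^4)=0
\end{equation}
in $\mathbb{P}^3(x,y,s,w)$. For $(\gamma,\delta)\neq(0,0)$, its minimal resolution $X(\alpha,\beta,\gamma,\delta)$ is an $N$-polarized K3 surface. Let $\Ee_4$, $\Ee_6$ be the genus-two Eisenstein series and $\Cc_{10}$, $\Cc_{12}$ the cusp forms of Igusa. The main theorem of Clingher and Doran \cite{CD} reads as follows.

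\begin{theorem}\label{main}
Let $(\gamma,\delta)\neq(0,0)$ and let $\kappa\in\HH$ be a period point of $X(\alpha,\beta,\gamma,\delta)$. Then, in $\mathbb{WP}(2,3,5,6)$,
\begin{equation}\label{formula}
[\,\alpha,\ \beta,\ \gamma,\ \delta\,]=\big[\,\Ee_4(\kappa),\ \Ee_6(\kappa),\ 2^{12}3^5\,\Cc_{10}(\kappa),\ 2^{12}3^6\,\Cc_{12}(\kappa)\,\big].
\end{equation}
\end{theorem}

Our proof has two steps. In Section \ref{pull} we pull modular forms back to the parameter space. This space is $\C^4$ minus a plane, so the pull-backs are polynomials, and Igusa's four forms turn out to be non-zero multiples of $\alpha,\beta,\gamma,\delta$. In Section \ref{comp} we find the multiples. A certain sextic must have a double root when the diagonal entries of $\kappa$ agree, and the leading term of this condition at the cusp suffices. The numbers in (\ref{formula}) come from $\frac32\cdot480+1008=1728$. The cases $\gamma=0$ and $\gamma\ne0$ are treated together.

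The argument also recovers two known results. Part (a) is due to Igusa \cite{Ig62}, and part (b) to Clingher and Doran.

\begin{cor}\label{cor}
{\rm (a)} The ring of genus-two Siegel modular forms of even weight is freely generated by $\Ee_4,\Ee_6,\Cc_{10},\Cc_{12}$.

{\rm (b)} The period map is an isomorphism from $\mathcal{P}_N=\{(\gamma,\delta)\neq(0,0)\}\subset\mathbb{WP}(2,3,5,6)$ onto $\Ff$, with inverse {\rm (\ref{formula})}.
\end{cor}

The proof of Theorem \ref{main} in \cite{CD} passes to a Kummer surface through the two-isogeny of \cite{CD11} and computes an elliptic fibration there in theta constants. The case $\gamma=0$ is taken from \cite{CD07}. Kumar \cite{Ku} had obtained an equivalent formula for $\gamma\neq0$, also by computing on the Kummer surface.

Two later works are closer to ours. Vinberg \cite{Vi} derived Igusa's theorem from the moduli of these K3 surfaces, using the Torelli theorem. The underlying idea, that coefficients become automorphic forms once a two-form is fixed, goes back to Brieskorn \cite{Br} and Looijenga \cite{Lo}. Clingher, Malmendier and Williams \cite{CMW} determined the coefficients of a chain of families, including this one, by a recursion on the Picard rank. They start from the Torelli theorem, a normal form and the known ring of modular forms. They then identify expressions vanishing on Noether--Lefschetz divisors with Borcherds products and compare Fourier coefficients.

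Section \ref{comp} rests on the same principle as \cite{CMW}: a Noether--Lefschetz divisor fixes the constants. The divisor we use is the Humbert surface $\mathcal{H}_4$, whose relation to the discriminant appears in \cite{CD,MM}. The saving has two sources. First, we map modular forms to polynomials, as Igusa \cite{Ig67} did for binary sextics. In this direction one needs neither the bijectivity of the period map, nor a normal form theorem, nor the dimension of any space of modular forms. Second, we follow the double root itself, so no discriminant is ever expanded or identified with a modular form. The general results that we quote are stated where they occur.

\section{The Quartic Family and Its Weierstrass Model}\label{family}
Write $p=(\alpha,\beta,\gamma,\delta)$ and put
$$U=\{p\in\C^4 : (\gamma,\delta)\neq(0,0)\},\qquad P(x)=4x^3-3\alpha x-\beta.$$
In the chart $w=1$, equation (\ref{quartic}) reads
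\begin{equation}\label{affine}
y^2=P(x)+\frac{(\delta-2\gamma x)s}{2}+\frac1{2s}.
\end{equation}
With $\xi=s^2x$ and $\eta=s^3y$ it becomes $\eta^2=4\xi^3-g_2\xi-g_3$, where
$$g_2=3\alpha s^4+\gamma s^5,\qquad g_3=-\tfrac12s^5+\beta s^6-\tfrac12\delta s^7.$$
View $g_2,g_3$ as sections of $\mathcal{O}(8),\mathcal{O}(12)$ on $\mathbb{P}^1$, and let $W_p$ be the resulting projective Weierstrass surface. Let $p\in U$. At $s=0$ the vanishing orders of $(g_2,g_3)$ are $(\geq4,5)$. At $s=\infty$ they are $(3,\geq5)$ if $\gamma\neq0$ and $(\geq4,5)$ if $\gamma=0$. Elsewhere $g_3$ vanishes to order at most two.

The model is therefore minimal, and the theory of Weierstrass models \cite{Mi} gives the following. The surface $W_p$ has only rational double points, none on the zero section. The one over $s=0$ has type $E_8$. The one over $s=\infty$ has type $E_7$ if $\gamma\ne0$ and type $E_8$ if $\gamma=0$. The minimal resolution $X_p$ is a K3 surface, with holomorphic two-form
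$$\omega_p=\frac{d\xi\wedge ds}{\eta}=\frac{dx\wedge ds}{sy}.$$
By adjunction, an irreducible quartic birational to a K3 surface has only rational double points. Hence $X_p$ is also the minimal resolution of (\ref{quartic}).

The fiber and the zero section span a copy of $H$ in ${\rm NS}(X_p)$. Let $R_0$ and $R_\infty$ be the lattices spanned by the exceptional curves over $s=0$ and $s=\infty$. The polarization in Theorem \ref{main} is
$$N_p=H\oplus R_0\oplus R,\qquad E_7\cong R\subset R_\infty .$$
If $\gamma\neq0$, then $R=R_\infty$. If $\gamma=0$, then $R$ is the orthogonal complement of a root of $R_\infty\cong E_8$, and we allow any of the finitely many choices. The Weyl group of $R_\infty$ acts on $H^2(X_p,\Z)$, fixes $\omega_p$ and permutes these choices transitively, so they give the same periods.

\subsection{Scaling and Additional Singularities}
For $t\in\C^*$ put $t\cdot p=(t^4\alpha,t^6\beta,t^{10}\gamma,t^{12}\delta)$, so that $U/\C^*=\mathcal{P}_N$. The map
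\begin{equation}\label{scale}
(x,y,s)\mapsto(t^2x,\ t^3y,\ t^{-6}s)
\end{equation}
is an isomorphism $X_p\to X_{t\cdot p}$. It respects $H$, $R_0$, $R_\infty$ and pulls $\omega_{t\cdot p}$ back to $t^{-1}\omega_p$.

Let $\mathcal{D}\subset\C^4$ be the zero set of the discriminant of the sextic $P(x)^2+2\gamma x-\delta$. A number $m$ is a multiple root of this sextic exactly when
\begin{equation}\label{double}
P(m)^2=\delta-2\gamma m,\qquad P(m)P'(m)=-\gamma.
\end{equation}

\begin{lem}\label{sing}
For $p\in U$, the singular points of $W_p$ with $s\neq0,\infty$ correspond bijectively to the solutions $m$ of {\rm (\ref{double})}.
\end{lem}
\begin{proof}
The singular points of (\ref{affine}) are given by $y=0$, $\delta-2\gamma x=s^{-2}$, $P(x)=-s^{-1}$ and $P'(x)=\gamma s$. Eliminating $s$ gives (\ref{double}) with $m=x$. Conversely, a solution of (\ref{double}) has $P(m)\neq0$, since otherwise $\gamma=\delta=0$. It gives the singular point with $x=m$, $s=-1/P(m)$.
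\end{proof}

The singularities can be read off from the N\'eron--Severi lattice. By Riemann--Roch, a $(-2)$-class orthogonal to $H$ is effective up to sign, and so is supported in fibers. Thus the irreducible components of the root system of $H^\perp\subset{\rm NS}(X_p)$ correspond, type by type, to the singular points of $W_p$ (see \cite[\S2]{El}).

\section{Periods and Siegel Modular Forms}
\subsection{The Period Domain}
Take $T=\Z^5$, with basis $e_1,\dots,e_5$ and $(v,v)=2v_1v_3+2v_2v_4-2v_5^2$. Put
$$\omega(\kappa)=(\tau,\,1,\,u,\,z^2-\tau u,\,z)\qquad\text{for}\quad\kappa=\begin{pmatrix}\tau&z\\ z&u\end{pmatrix}\in\HH .$$
Then $(\omega(\kappa),\overline{\omega(\kappa)})=4\det\Imm\kappa$. The vectors $\lambda\,\omega(\kappa)$ with $\lambda\in\C^*$ form one of the two components of
$$\{\omega\in T\otimes\C:(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.$$
Call this component $\Omega$. Its stabilizer ${\rm O}^+(T)$ has index two in ${\rm O}(T)$. By \cite[\S1]{GN}, the elements of ${\rm O}^+(T)$ are the maps
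\begin{equation}\label{action}
\omega(\kappa)\mapsto\pm\det(C\kappa+D)\,\omega(g\kappa),\qquad g=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in{\rm Sp}_4(\Z).
\end{equation}

Since $T$ contains $H\oplus H$, Eichler's criterion \cite[Prop.~3.3]{GHS} applies: the ${\rm O}^+(T)$-orbit of a primitive vector $v$ with $(v,T)=n\Z$ is determined by $(v,v)$ and the class of $v/n$ in $T^\vee/T$. This group has order two. Hence every $(-2)$-vector is equivalent to $e_5$ or to $e_3-e_1$. For these two vectors,
\begin{equation}\label{mirrors}
(e_5,\omega(\kappa))=-2z,\qquad (e_3-e_1,\omega(\kappa))=\tau-u.
\end{equation}

\subsection{Igusa's Four Forms}
The forms $\Ee_4,\Ee_6,\Cc_{10},\Cc_{12}$ are Igusa's $\psi_4,\psi_6,\chi_{10},\chi_{12}$, with his normalization \cite{Ig62,Ig79}. We need only their first Fourier coefficients (see \cite[\S9]{vdG} and \cite[\S\S3, 6]{EZ}). With $q_1=e^{2\pi i\tau}$, $q_2=e^{2\pi iu}$ and $\zeta=e^{2\pi iz}$,
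\begin{align*}
\Ee_4&=1+240(q_1+q_2)+\cdots, & \Cc_{10}&=-\tfrac14(\zeta-2+\zeta^{-1})\,q_1q_2+\cdots,\\
\Ee_6&=1-504(q_1+q_2)+\cdots, & \Cc_{12}&=\tfrac1{12}(\zeta+10+\zeta^{-1})\,q_1q_2+\cdots,
\end{align*}
where the omitted terms have higher total degree in $q_1,q_2$. The form $\Cc_{10}$ vanishes on $z=0$, because ${\rm SL}_2(\Z)$ has no non-zero cusp form of weight ten. We also use the standard fact that $|f(\kappa)|(\det\Imm\kappa)^{k/2}$ is bounded on $\HH$ for every cusp form $f$ of weight $k$ \cite[\S5]{Kl}.

\subsection{The Period Map}
A \emph{marking} of $X_p$ is an isometry $N_p^\perp\to T$ that carries $\omega_p$ into $\Omega$. In a marking we write
$$\omega_p=\lambda\,\omega(\kappa).$$
The points $\kappa$ obtained in this way are the period points of $X_p$. For a Siegel modular form $f$ of even weight $k$, define
$$\per(p)=[\kappa]\in\Ff,\qquad f^*(p)=\lambda^{-k}f(\kappa).$$
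By (\ref{action}), neither depends on the marking. As noted in Section \ref{family}, neither depends on the choice of $N_p$.

\begin{lem}\label{hol}
The map $\per$ and the functions $f^*$ are holomorphic on $U$.
\end{lem}
\begin{proof}
Over a dense Zariski open subset of $U$, the $X_p$ form a smooth family in which $N_p$ is locally constant, and there the periods are holomorphic. By Riemann's extension theorem, it suffices to prove continuity at every $p\in U$.

We apply the Brieskorn--Tyurina theorem \cite[Thm.~4.28]{KM} at each rational double point of $W_p$. It gives a finite surjective map of germs $(S,o)\to(U,p)$ over which the minimal resolutions of the Weierstrass surfaces form a smooth proper family $(X_j)_{j\in S}$, mapping to the Weierstrass family. For $j$ near $o$, identify $H^2(X_j,\Z)$ with $H^2(X_o,\Z)$. Then $H$ is constant and $\omega_j\to\omega_o$.

In the total space, take a neighborhood that deformation retracts onto the exceptional curves of $X_o$ over $s=\infty$. By properness it contains the corresponding curves of $X_j$ for $j$ near $o$. Hence $R_\infty(j)\subset R_\infty(o)$, and likewise $R_0(j)=R_0(o)$. So $N_j$ is always one of the finitely many choices for $N_o$. These choices all give the same values of $\per$ and $f^*$ at $p$, which proves continuity.
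\end{proof}

\section{Modular Forms as Polynomials}\label{pull}
Give $\alpha,\beta,\gamma,\delta$ the weights $4,6,10,12$.

\begin{prop}\label{poly}
Let $f$ be a Siegel modular form of even weight $k$.
\begin{itemize}
\item[{\rm (a)}] The function $f^*$ is a weighted homogeneous polynomial of weight $k$.
\item[{\rm (b)}] If $f$ is a cusp form, then $f^*(\alpha,\beta,0,0)=0$.
\item[{\rm (c)}] If $f\neq0$, then $f^*\neq0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The complement of $U$ has codimension two, so $f^*$ extends to $\C^4$ by Hartogs' theorem. By (\ref{scale}) we have $f^*(t\cdot p)=t^kf^*(p)$. Hence the Taylor series of $f^*$ contains only monomials of weight $k$.

\smallskip
(b) Fix $\alpha,\beta$ and take $p=(\alpha,\beta,0,\delta)$ with $0<\delta<1$. On the region $|x|\le1$, $1\le|s|\le1/\delta$, equation (\ref{affine}) gives $|y|^2\le5+3|\alpha|+|\beta|$. Integrating $|sy|^{-2}$ over this region, we get
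$$(\omega_p,\bar\omega_p)=\int_{X_p}\omega_p\wedge\bar\omega_p\ \geq\ K\log(1/\delta),$$
with $K>0$ independent of $\delta$. On the other hand,
$$|f^*(p)|\,(\omega_p,\bar\omega_p)^{k/2}=2^k|f(\kappa)|(\det\Imm\kappa)^{k/2}$$
is bounded. Hence $f^*(p)\to0$ as $\delta\to0$.

\smallskip
(c) Suppose that $f\ne0$ and $f^*=0$. Then $\per$ maps the fourfold $U$ into the surface $\{f=0\}\subset\Ff$, so all its non-empty fibers have dimension at least two. We show that the fiber through $p_0=(1,0,0,1)$ lies in a curve.

At $p_0$ the sextic is $(x^2-1)(4x^2-1)^2$. By Lemma \ref{sing}, $W_{p_0}$ has two singular points besides its two of type $E_8$. As the Picard rank is at most $20$, the root system of $H^\perp$ is $2E_8+2A_1$.

Let $\per(p)=\per(p_0)$. There is then a Hodge isometry $N_p^\perp\to N_{p_0}^\perp$. Since the discriminant groups have order two, it glues with any isometry $N_p\to N_{p_0}$ to a Hodge isometry of the full cohomology lattices. Choosing one that preserves $H$, we see that $W_p$ also has singularities $2E_8+2A_1$. Thus $\gamma=0$ and (\ref{double}) has two distinct solutions. They must be the roots $\pm m$ of $P'$, so
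$$\alpha=4m^2\neq0,\qquad (8m^3+\beta)^2=\delta=(8m^3-\beta)^2.$$
Therefore $p=(\alpha,0,0,\alpha^3)$, as required.
\end{proof}

The monomials of weights $4$, $6$, $10$ and $12$ are, respectively,
$$\alpha;\qquad\beta;\qquad\gamma,\ \alpha\beta;\qquad\delta,\ \alpha^3,\ \beta^2.$$
By Proposition \ref{poly}, the functions $\Ee_4^*,\Ee_6^*,\Cc_{10}^*,\Cc_{12}^*$ are therefore non-zero multiples of $\alpha,\beta,\gamma,\delta$. We restate this as follows.

\begin{cor}\label{upto}
There are non-zero constants $a,b,c,d$ such that the map
$$\Phi=(a\Ee_4,\ b\Ee_6,\ c\,\Cc_{10},\ d\,\Cc_{12})\colon\HH\to\C^4$$
satisfies $p=\lambda^{-1}\cdot\Phi(\kappa)$ whenever $p\in U$ and $\omega_p=\lambda\,\omega(\kappa)$ in some marking.
\end{cor}

\section{A Computation at the Cusp: Proof of Theorem \ref{main}}\label{comp}
\subsection{The Double Root}
\begin{lem}\label{humbert}
If $\tau=u$, then $\Phi(\kappa)\in\mathcal{D}$.
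\end{lem}
\begin{proof}
The set $\mathcal{D}\setminus\{\gamma=0\}$ is non-empty: choose $\alpha,\beta,m$ with $P(m)P'(m)\neq0$ and solve (\ref{double}) for $\gamma,\delta$. Being open in the hypersurface $\mathcal{D}$, it has dimension three.

Let $p$ lie in this set. By Lemma \ref{sing}, $X_p$ has an exceptional curve over some $s\neq0,\infty$. Its class is a $(-2)$-vector of $N_p^\perp$ orthogonal to $\omega_p$. By Eichler's criterion and (\ref{mirrors}), there is a marking in which $z=0$ or $\tau=u$. The first case would give $\Cc_{10}(\kappa)=0$ and so $\gamma=0$. Hence $\tau=u$.

By Corollary \ref{upto}, the set $\mathcal{D}\setminus\{\gamma=0\}$ thus lies in the image of the connected three-dimensional manifold $M=\C^*\times\{\kappa\in\HH:\tau=u\}$ under the holomorphic map $(t,\kappa)\mapsto t\cdot\Phi(\kappa)$. The preimage of $\mathcal{D}$ is then an analytic subset of $M$ of dimension three, so it is all of $M$.
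\end{proof}

\subsection{The Four Constants}
Take $\tau=u$ and fix a real number $z$. Put $q=e^{2\pi i\tau}$ and $\sigma=\sin^2\pi z$. Since $\zeta+\zeta^{-1}=2-4\sigma$, the coordinates of $\Phi(\kappa)$ are
\begin{align*}
\alpha&=a(1+480q)+O(q^2), & \gamma&=c\,\sigma q^2+O(q^3),\\
\beta&=b(1-1008q)+O(q^2), & \delta&=d\,(1-\sigma/3)\,q^2+O(q^3).
\end{align*}
By Lemma \ref{humbert}, for each $q$ there is a solution $m$ of (\ref{double}). As $q\to0$ the sextic tends to $P_0^2$, where $P_0(x)=4x^3-3ax-b$. So we may let $q\to0$ along a sequence on which $m$ tends to a root $m_0$ of $P_0$. The first equation of (\ref{double}) gives
\begin{equation}\label{limit}
P(m)^2/q^2\ \longrightarrow\ d\,(1-\sigma/3)-2c\,m_0\sigma .
\end{equation}
Since $d\neq0$, for all sufficiently small $z$ this limit is non-zero, whichever root $m_0$ occurs. Assume that $z$ is this small. The second equation of (\ref{double}) then gives $P'(m)=O(q)$.

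Hence $m_0$ is a multiple root of $P_0$. Writing $m_0=-h/2$, we get
$$a=h^2,\qquad b=h^3,\qquad P_0(x)=(x-h)(2x+h)^2 .$$
In particular $h=b/a$ is non-zero and independent of $z$. From $P'(m)=3(2m-h)(2m+h)+O(q)$ we obtain $2m+h=O(q)$. Therefore $P_0(m)=O(q^2)$, and
\begin{align*}
P(m)&=P_0(m)-3m(\alpha-a)-(\beta-b)\\
&=\left(\tfrac32\cdot480+1008\right)h^3q+O(q^2)\ =\ 1728\,h^3q+O(q^2).
\end{align*}
Comparison with (\ref{limit}) yields
$$1728^2h^6=d+(ch-d/3)\,\sigma$$
for all small $\sigma\geq0$. Thus $d=1728^2h^6$ and $c=d/(3h)$, that is,
$$(a,b,c,d)=\big(h^2,\ h^3,\ 2^{12}3^5h^5,\ 2^{12}3^6h^6\big).$$
The factor $h$ disappears in $\mathbb{WP}(2,3,5,6)$, so Corollary \ref{upto} gives (\ref{formula}) for every $p\in U$. Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}
(a) The map $f\mapsto f^*$ is a graded ring homomorphism to $\C[\alpha,\beta,\gamma,\delta]$. It is injective by Proposition \ref{poly}(c), and it sends Igusa's four forms to non-zero multiples of the four variables.

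(b) Modular forms of a suitable even weight embed the Satake compactification of $\Ff$ in projective space, with the boundary as a closed subvariety \cite{BB}. So forms of even weight separate the points of $\Ff$, and cusp forms of even weight have no common zero in $\HH$. By (a) and Proposition \ref{poly}(b), these cusp forms lie in the ideal $(\Cc_{10},\Cc_{12})$. The right side of (\ref{formula}) therefore defines an injective holomorphic map $\Ff\to\mathcal{P}_N$. By Theorem \ref{main} it is a left inverse of the period map. Being injective, it is also a right inverse. \qed

\end{document}
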